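\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\sm}{\smallsetminus}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\noindent\bfseries\Large Smooth toric varieties without contractions}

\bigskip

\bigskip

\noindent Consider a smooth, complete toric variety $X$ of dimension $n$ over
the complex numbers. A \emph{contraction} of $X$ is a surjective morphism with
connected fibers from $X$ onto a normal variety. We call it trivial if it is an
isomorphism or if its target is a point. For projective $X$, the theory of
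M.~Reid~\cite{reid} allows one to contract every face of the cone of curves
$\NE(X)$, so $X$ has a non-trivial contraction unless $X\simeq\pr{n}$.

If $X$ is not projective, $\NE(X)$ contains a line and has no extremal ray.
C.~Casagrande~\cite{cas} introduced a substitute that makes sense in both
cases. A primitive class $\gamma$, whose ray contains the class of a curve, is
\emph{contractible} if some toric contraction of $X$ contracts exactly the
curves with class in that ray. She characterized these classes in terms of the
fan, proved that on a projective $X$ every curve is numerically a sum of
contractible classes, and observed that in general they need not span $\NE(X)$.
This leaves open whether any Mori theory survives without projectivity. Must
$X$ have a contractible class? Must it have some non-trivial contraction, if it
is not $\pr{n}$?

We answer both questions in the negative. First we show that \emph{in every
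dimension $n\geq 10$ there is a smooth, complete toric variety with no
contractible class} (theorem~\ref{noclass}). Our main result is that \emph{in
every dimension $n\geq 11$ there is a smooth, complete toric variety, different
from $\pr{n}$, on which every non-constant morphism is finite}
(theorem~\ref{main}). Such a variety has no non-trivial contraction, projective
or not, and its fan is not a subdivision of any other fan. Moreover,
\emph{every smooth, complete toric variety is an invariant subvariety of a
variety of this kind}.

O.~Fujino and S.~Payne~\cite{fp} found smooth, complete toric threefolds with
no non-constant morphism to a projective variety. However, by work of O.~Fujino
and H.~Sato~\cite{fs3}, every complete $\mathbb{Q}$-factorial toric threefold
has an elementary contraction, that is, one of relative Picard number one. On a
smooth, complete toric variety the elementary contractions are precisely the
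contractions of contractible classes. The result closest to ours is also due to
Fujino and Sato~\cite{fs7}. Starting from the triangulation without flips of
F.~Santos~\cite{santos1}, they construct a complete $\mathbb{Q}$-factorial toric
sevenfold with no elementary contraction. It is singular, and it has a
birational contraction onto a projective variety (\cite{fs7}, remark~7.1). They
ask whether a smooth, complete toric variety without elementary contractions
exists, and ask the same for varieties which need not be toric (\cite{fs7},
questions 1.6 and~1.7). The smooth fivefold of~\cite{fs5} does not decide this,
since it has 18 flopping contractions. Theorem~\ref{noclass} shows that smooth
examples exist.

One can destroy a contractible class by blowing up a subvariety which meets its
locus, but the blow-up has a contractible class of its own. To avoid this we
blow up several centers in an order that varies from chart to chart, as in
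Hironaka's example (\cite{hartshorne}, appendix~B). The orders come from a
locally acyclic orientation without reversible edges. This notion, its use to
block flips, and the example on the $24$-cell are due to
Santos~\cite{santos1,santos2}. We add three steps. We produce a fivefold with
many such oriented complexes away from all its contractible classes. We let two
copies of this fivefold destroy each other's contractible classes. Finally we
pass to a conic bundle and shear its fan, which destroys all the remaining
contractions, including those used in the construction.

Section~1 collects what we need on contractible classes and on morphisms from
toric varieties. Section~2 describes the blow-up operation and the fivefold.
The two theorems are proved in sections 3 and~4.

\section{Preliminaries}

Our reference for toric geometry is~\cite{cls}. Fans are smooth and complete
unless we say otherwise. For a fan $\Sigma$ in a lattice $N$ of rank $n$, we
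write $G(\Sigma)$ for the set of primitive generators of its rays. A subset
$\sigma\subseteq G(\Sigma)$ is a \emph{face} if it generates a cone
$\langle\sigma\rangle$ of $\Sigma$, and $V(\sigma)$ is the corresponding
invariant subvariety.

A \emph{wall} is a face $\tau$ with $n-1$ elements. It lies in two maximal
faces $\tau\cup\{p\}$ and $\tau\cup\{q\}$, and there is a unique relation
\begin{equation}\label{wall}
p+q+\sum_{y\in\tau}c_y\,y=0,\qquad c_y\in\Z.
\end{equation}
We identify numerical classes of 1-cycles with linear relations among the
generators. Then \eqref{wall} is the class of the curve $V(\tau)$, and $c_y$ is
the self-intersection of this curve in the surface $V(\tau\sm\{y\})$.

A \emph{primitive collection} is a minimal subset $P\subseteq G(\Sigma)$ which
is not a face (V.~V.~Batyrev~\cite{bat}). Its \emph{primitive relation} is the
unique relation
\begin{equation}\label{prim}
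\sum_{x\in P}x=\sum_{y\in M}a_y\,y
\end{equation}
in which $M$ is a face and all $a_y$ are positive. The sets $P$ and $M$ are
disjoint, and we call $P\cup M$ the \emph{support} of the relation.

\begin{teo}[C.~Casagrande \cite{cas}, theorem 2.2]\label{crit}
A class is contractible if and only if it is a primitive relation \eqref{prim}
with the following property: if $\nu$ is disjoint from $P\cup M$ and
$M\cup\nu$ is a face, then $M\cup\nu\cup(P\sm\{x\})$ is a face for every
$x\in P$.
\end{teo}

\noindent\emph{Remark:} let \eqref{prim} be a contractible class $\gamma$ and
let $\sigma$ be a maximal face containing $M$. Taking $\nu=\sigma\sm(P\cup M)$,
we see that $\sigma$ omits exactly one element of $P$. Deleting from $\sigma$
any other element of $P$ gives a wall with class $\gamma$.

\smallskip

We say that a morphism of varieties $f$ \emph{contracts} a subvariety if it
maps it to a point. We will use two standard facts about a morphism $f$ defined
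on a variety $Z$.
\begin{enumerate}[(A)]
\item \emph{Rigidity} (\cite{km}, lemma 1.6). Let $Z\to T$ be proper and
surjective, with connected fibers of dimension one. If $f$ contracts one whole
fiber, it contracts every fiber.
\item If $Z$ is a smooth projective surface and $f$ contracts a curve of
positive self-intersection, then $f$ is constant.
\end{enumerate}

Let $f$ be defined on a toric variety and let $x\in N$. We call $f$
\emph{$x$-invariant} if it is constant on the orbits of the one-parameter
subgroup $x$. If a wall $\tau$ has relation $x+(-x)=0$, the two adjacent charts
form a product $\pr{1}\times\mathbb{A}^{n-1}$. So by (A), $f$ contracts
$V(\tau)$ if and only if it is $x$-invariant.

\begin{lemma}\label{nonpos}
Let $X$ be a smooth, complete toric variety and $f$ a morphism from $X$ to a
variety. If $f$ is not finite, it contracts an invariant curve. If moreover $X$
has no contractible class, then for every divisor $D$ on $X$ the morphism $f$
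contracts an invariant curve $C$ with $D\cdot C\leq 0$.
\end{lemma}

\begin{proof}
By Stein factorization we may assume that $f$ is a contraction. Every
contraction of a toric variety is a toric morphism (\cite{tanaka},
proposition~2.7; see also \cite{fs7}, theorem~A.1). The points of the target
with positive-dimensional fiber form a non-empty closed invariant set. It
contains a fixed point, and the fiber over that point contains an invariant
curve.

Suppose that $D$ is positive on all contracted invariant curves. Then $D$ is
$f$-ample (\cite{cls}, theorem~7.2.12). Hence the relative cone of curves of
$f$ has an extremal ray, and this ray has a toric contraction (\cite{reid};
\cite{fs04}, theorems 4.1 and~4.5). A toric contraction whose contracted curves
span a single ray is the contraction of a contractible class (\cite{cas},
lemma~2.6).
\end{proof}

In the next lemma, and in its applications, we discard $0$ from the image of a
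set of generators.

\begin{lemma}\label{proj}
Let $\Sigma$, $\Sigma'$ be fans in $N$, $N'$. Let $\pi\colon N\to N'$ be a
surjective linear map which sends every generator to a generator or to $0$, and
every face to a face. Suppose that \eqref{prim} is contractible in $\Sigma$ and
that $\pi(P)$ is not a face. Then $\pi$ maps $P$ bijectively onto a primitive
collection of $\Sigma'$. Its primitive relation is the image of \eqref{prim},
and it is contractible.
\end{lemma}

\begin{proof}
Every proper subset of $P$ is mapped to a face, while $P$ is not. So $P$ is
mapped bijectively onto a primitive collection. Since $\pi(M)$ is a face, the
image of \eqref{prim} is its primitive relation.

Let $\nu'$ be disjoint from $\pi(P\cup M)$, with $\pi(M)\cup\nu'$ a face. Take
$u$ in the relative interior of $\langle M\rangle$, and $v\in N$ such that
$\pi(v)$ is the sum of the elements of $\nu'$. For small $\varepsilon>0$, the
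point $u+\varepsilon v$ lies in $\langle\sigma\rangle$ for some face
$\sigma\supseteq M$, and its image lies in the relative interior of
$\langle\pi(M)\cup\nu'\rangle$. Hence $\nu'\subseteq\pi(\nu)$, where
$\nu=\sigma\sm(P\cup M)$. For every $x\in P$ the set
$M\cup\nu\cup(P\sm\{x\})$ is a face, and so is its image. Thus the condition of
theorem~\ref{crit} holds in $\Sigma'$.
\end{proof}

\section{Vortices}

The following notion is a variant of Santos's locally acyclic orientations
without reversible edges~\cite{santos1}.

\begin{defi}
A \emph{vortex} in a fan $\Sigma$ is a non-empty set $H\subseteq G(\Sigma)$,
together with an orientation $h\to h'$ (an \emph{arrow}) of each two-element
face contained in $H$, such that:
\begin{enumerate}[({V}1)]
\item the arrows totally order each face contained in $H$;
\item each element of $H$ has an incoming and an outgoing arrow;
\item each arrow is the long side of some triangle and a short side of some
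triangle.
\end{enumerate}
Here a \emph{triangle} is a face $\{h_1,h_2,h_3\}\subseteq H$ with
$h_1\to h_2\to h_3$, and its long side is $h_1\to h_3$. The vortex is
\emph{attached} to a generator $k\notin H$ if $F\cup\{k\}$ is a face for every
face $F\subseteq H$.
\end{defi}

\noindent\emph{Example.} Let $\Lambda$ be the lattice of Hurwitz quaternions
and $H$ its group of $24$ units. The convex hull of $H$ is the regular
$24$-cell. Its facets are the octahedra $uO$, $u\in H$, where $O$ has the
opposite vertices $1$ and $\mathbf{i}$ and the four equatorial vertices
$(1+\mathbf{i}\pm\mathbf{j}\pm\mathbf{k})/2$. Any two opposite vertices of $uO$
have sum $z=u(1+\mathbf{i})$. Let $\Phi$ be the fan whose maximal cones are
generated by such a $z$ and a triangular face of the corresponding octahedron.
These four vectors generate a lattice containing all vertices of $uO$, hence
they generate $\Lambda$, and $\Phi$ is smooth. Its wall relations are of two
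kinds:
\begin{equation}\label{f4}
h+h'=z\qquad\text{and}\qquad z+z'=h_1+h_2+h_3.
\end{equation}
In the first, $h$ and $h'$ are opposite vertices of an octahedron. In the
second, $\{h_1,h_2,h_3\}$ is the common face of two octahedra.

The faces of $\Phi$ contained in $H$ are the vertices, edges and triangles of
the $24$-cell. Two units $u,v$ span an edge if and only if $u^{-1}v$ has real
part $1/2$. We set $u\to v$ when its $\mathbf{i}$-coordinate is $+1/2$. This
orientation is preserved by left multiplication by units and by conjugation by
$1+\mathbf{i}$. The latter rotates the equator of $O$ by a quarter turn, so the
equator is a directed cycle. We also have $1\to g\to\mathbf{i}$ for every
equatorial vertex $g$. Hence the eight triangles of $O$ are totally ordered,
which gives (V1), and (V2) is clear. Every arrow is a left translate of an
arrow $1\to g$. If $g^-\to g\to g^+$ along the equator, then $1\to g$ is the
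long side of $\{1,g^-,g\}$ and a short side of $\{1,g,g^+\}$. So $H$ is a
vortex in $\Phi$.

\medskip

We now describe the basic operation. Let $H$ be a vortex in $\Sigma$ attached
to $k$, and let $\ell\geq 1$. For $h\in H$ and $0\leq a\leq\ell$ put
$h^a=h+ak$. We call $H^a=\{h^a\,|\,h\in H\}$ the \emph{level}~$a$. Let $\sigma$
be a face containing $k$ and meeting $H$ in $h_1\to\cdots\to h_m$, with
$m\geq 1$. Consider the sequence
\begin{equation}\label{seq}
h_1^0,\dots,h_m^0,\ h_1^1,\dots,h_m^1,\ \dots,\ h_1^\ell,\dots,h_m^\ell,\ k.
\end{equation}
We subdivide $\langle\sigma\rangle$ into the cones generated by
$\sigma\sm(H\cup\{k\})$ and $m+1$ consecutive terms of \eqref{seq}. This
amounts to blowing up $\langle k,h_1^0\rangle,\dots,\langle
k,h_m^{\ell-1}\rangle$, in the order of \eqref{seq}. These subdivisions agree
on common faces. Together with the remaining cones of $\Sigma$ they form a
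smooth, complete fan, which we denote by $\Sigma(k,H,\ell)$.

From \eqref{seq} we read the following properties of the new fan. Each level is
a vortex, with the arrows of $H$. Two levels met by one face differ by at most
one. The sets $\{h,k\}$, and $\{h,h'+k\}$ for $h\to h'$, are not faces.

If $\sigma$ is maximal, the new cones in $\langle\sigma\rangle$ form a chain.
Each of them, except the last, contains exactly one pair $h^{a-1},h^a$; we call
it the \emph{step} $(h,a)$. The curves given by the walls between consecutive
cones of such a chain will be called \emph{vertical}. They are the invariant
curves contracted by the morphism to the original variety. If $h\to h'$ are
consecutive in $\sigma$, the wall between the steps $(h,a)$ and $(h',a)$ has
relation
\begin{equation}\label{exch}
h^{a-1}+(h')^{a}=h^{a}+(h')^{a-1}.
\end{equation}
We call its curve an \emph{exchange curve} of type $(h\to h',a)$.

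\begin{lemma}\label{cycle}
Let $f$ be a morphism defined on an open subset of the variety of
$\Sigma(k,H,\ell)$ which contains all the divisors $V(h^a)$. Suppose that $f$
contracts a vertical curve. Then there are an index $a$ and a directed cycle in
$H$ such that, for each arrow $h\to h'$ of the cycle, $f$ contracts an exchange
curve of type $(h\to h',a)$.

In particular, the class of a vertical curve is never contractible.
\end{lemma}

\begin{proof}
Let $\mu$ be a face contained in the union of the levels, but not in $H^0$.
Suppose that its elements come from distinct elements of $H$, forming a face
$F$. Projection along $k$ gives a toric morphism
$V(\mu)\to V(F\cup\{k\})$. It is surjective on lattices and maps cones onto
cones, so its fibers are connected of dimension one. The fiber over the fixed
point $V(\sigma)$ is the union of the vertical curves of $\sigma$ whose wall
contains $\mu$. We will apply (A) to these morphisms.

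We first show that $f$ contracts an exchange curve. Let $C$ be a contracted
vertical curve, belonging to a maximal face $\sigma$ which meets $H$ in
$h_1\to\cdots\to h_m$. If $C$ is not an exchange curve, its wall comes
immediately after a step $(h_m,a)$.

If $a=\ell$, take $\mu=\{h_m^\ell\}$. Then $C$ is a whole fiber, so all fibers
are contracted. By (V2) there is a maximal face containing $k$ and $h_m$ in
which $h_m$ is not last. The fiber over it contains an exchange curve.

If $a<\ell$, take $\mu=\{h_1^a,h_m^a\}$. The fibers consist of the vertical
curves between the steps $(h_m,a)$ and $(h_1,a+1)$, and again $C$ is a whole
fiber. There is a maximal face containing $k$, $h_1$ and $h_m$ in which $h_1$
is not first or $h_m$ is not last. This follows from (V2) if $m=1$, and from
(V3) if $m>1$. The fiber over that face contains an exchange curve.

So for some $a$, the set $E$ of arrows $h\to h'$ such that $f$ contracts an
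exchange curve of type $(h\to h',a)$ is non-empty. Let $h\to h'$ be in $E$ and
take $\mu=\{h^a,(h')^{a-1}\}$. The fibers consist of the vertical curves
between the steps $(h,a)$ and $(h',a)$. The given exchange curve is a whole
fiber, so all fibers are contracted. By (V3) there is a maximal face containing
$k$, $h$ and $h'$ in which $h$ and $h'$ are not consecutive. The fiber over it
gives a directed path from $h$ to $h'$ made of at least two arrows of $E$.
Repeating this, we find arbitrarily long directed walks in the finite set $E$.
Hence $E$ contains a directed cycle.

The classes \eqref{exch} along a directed cycle are non-zero and have sum zero.
So they cannot all lie on one ray, which proves the last assertion.
\end{proof}

\noindent\emph{Remark:} suppose that $\Sigma$ is the fan of a $\pr{1}$-bundle
whose fiber has generators $\pm k$. Placing $-k$ at the beginning of
\eqref{seq} adds one cone and one wall to each chain, and we call the
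additional curves vertical too. Lemma~\ref{cycle} holds for them as well.
Indeed, the same fan is obtained from another $\pr{1}$-bundle by using $-k$ and
the vortex $H^\ell$ with all arrows reversed.

\smallskip

By an \emph{orthant} in $\Z^m$ we mean a maximal cone of the fan of
$(\pr{1})^m$. The \emph{neighbors} of a generator are the generators which form
a two-element face with it.

\begin{lemma}\label{implant}
Let $\Psi$ be a fan of dimension $m-1\geq 1$. There is a fan in $\Z^m$ which
contains all the orthants except the positive one, and has a generator $w$ with
the following properties. The divisor $V(w)$ has fan $\Psi$; the generator $w$
and its neighbors lie in the interior of the positive orthant; and every face
consisting of neighbors of $w$ remains a face when $w$ is added.
\end{lemma}

\begin{proof}
Let $w=(1,\dots,1)$ and regard $\Psi$ as a fan in $\Z^m/\Z w$. Lift its
generators to vectors with positive coordinates. The cones generated by $w$ and
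the lifted faces of $\Psi$, together with the orthants other than the positive
one, generate a smooth fan which is not complete. It is a subfan of a complete,
possibly singular, fan~\cite{sumihiro}. The latter has a smooth refinement
containing all its smooth cones (\cite{cls}, theorem~11.1.9). Finally, as long
as there is a face $F$ of neighbors of $w$ such that $F\cup\{w\}$ is not a
face, blow it up. This reduces the number of such faces, and changes neither
the orthants nor the cones containing $w$.
\end{proof}

Fix a five-dimensional fan $\Delta$ given by lemma~\ref{implant} for
$\Psi=\Phi$. The lifts of the $24$ units form a vortex $H$ in $\Delta$,
attached to $w$. Let $B_\ell$ be the fivefold with fan $\Delta(w,H,\ell)$. This
fan still contains all the orthants except the positive one.

\begin{prop}\label{free}
There is an integer $a_0\geq 2$, independent of $\ell$, such that the levels
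$H^a$ with $a_0\leq a<\ell$ are disjoint from the support of every contractible
class of $B_\ell$.
\end{prop}

\begin{proof}
Let \eqref{prim} be a contractible class $\gamma$ whose support contains $h^a$,
with $2\leq a<\ell$. Choose $x\in P$ different from $h^a$, and a maximal face
$\sigma$ containing $M\cup(P\sm\{x\})$. By the remark after theorem~\ref{crit},
some wall $\tau\subset\sigma$ has class $\gamma$. Since $h^a\in\sigma$, the
face $\sigma$ is a step $(g,b)$ with $b\in\{a,a+1\}$. If $\tau$ omitted
$g^{b-1}$ or $g^b$, its curve would be vertical, against lemma~\ref{cycle}.

So $\tau$ contains $g^{b-1}$ and $g^b$, and it projects along $w$ onto a wall
of $\Phi$. Let $\sum_v c_v v=0$ be the relation of that wall. For each $v$ in
this relation, let $\hat v$ be its lift in the two maximal faces containing
$\tau$; for $g$ we take the lift $g^{b-1}$. Then $\sum_v c_v\hat v=tw$ for some
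$t\in\Z$, and the relation of $\tau$ is
\[ \sum_v c_v\hat v+t\,g^{b-1}-t\,g^{b}=0. \]
The lifts of units which occur here lie in the levels $b-1$ and $b$. By
\eqref{f4}, the sum $\theta$ of the coefficients $c_v$ of the units is $2$ or
$-3$. So $t-\theta b$ is bounded by a constant depending only on $\Delta$. If
$a$ is large, one of $g^{b-1}$, $g^b$ therefore has coefficient at least $2$ in
the relation of $\tau$. This is impossible, because all positive coefficients
of a primitive relation are equal to $1$.
\end{proof}

\section{Varieties without contractible classes}

\begin{teo}\label{noclass}
Let $Y$ be a smooth, complete toric variety, possibly a point. For $\ell$ large
there is an equivariant birational morphism\[ X_0\longrightarrow Y\times B_\ell\times B_\ell, \]
where $X_0$ is a smooth, complete toric variety with no contractible class. In
particular, such varieties exist in every dimension $n\geq 10$.
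\end{teo}

We describe $X_0$ first, since we will need it again in the next section. Let
$\Sigma_1$ be the fan of $Y\times B_\ell$ and $\Sigma_2$ the fan of the second
copy of $B_\ell$. In both fans, call the levels $H^a$ with $a_0\leq a<\ell$
\emph{free}. Let $K_i\subset G(\Sigma_i)$ be the set of generators which are
not in a free level. A contractible class of $Y\times B_\ell$ is a contractible
class of one of the factors. So, by proposition~\ref{free}, every contractible
class of $\Sigma_i$ has support in $K_i$.

The cardinality of $K_i$ is the same for all large $\ell$. For $\ell$ large we
can therefore choose a free level $L_k$ of $\Sigma_2$ for each $k\in K_1$, and
a free level $L_k$ of $\Sigma_1$ for each $k\in K_2$, so that the levels chosen
in one fan differ pairwise by at least two. No face of $\Sigma_i$ meets two of
the chosen levels.

The product fan has generators $G(\Sigma_1)\sqcup G(\Sigma_2)$. In it $L_k$ is
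a vortex attached to $k$, and the sets $\{k\}\cup L_k$ are pairwise disjoint.
We apply the operation of section~2 to all the pairs $(k,L_k)$, each with a
single new level $k+L_k$. A given cone is subdivided by at most one operation
with $k\in K_1$ and at most one with $k\in K_2$, and these involve disjoint
sets of generators. So the operations can be performed in any order, with the
same result. Let $\Sigma_0$ be the resulting fan and $X_0$ its variety.

\begin{proof}[Proof of theorem \ref{noclass}]
The new generators of $\Sigma_0$ are the sums $k+h$ with $h\in L_k$. Hence the
projections $\pi_1,\pi_2$ from $\Sigma_0$ to $\Sigma_1,\Sigma_2$ satisfy the
hypotheses of lemma~\ref{proj}. Suppose that \eqref{prim} is a contractible
class $\gamma$ of $\Sigma_0$.

If $\pi_1(P)$ and $\pi_2(P)$ are both faces, both images of \eqref{prim} are
the zero relation. An invariant curve of class $\gamma$ is then contracted by
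$X_0\to Y\times B_\ell\times B_\ell$. Its wall is interior to a maximal cone of
the product fan, so the curve is vertical for one of the operations, when that
operation is performed last. This contradicts lemma~\ref{cycle}.

So one of the two images is not a face. The argument is the same in both cases,
and we assume that it is $P_1=\pi_1(P)$. By lemma~\ref{proj}, $\pi_1$ is
injective on $P$, and the image of \eqref{prim} is a contractible class of
$\Sigma_1$. Put $M_1=\pi_1(M)$; then $P_1\cup M_1\subseteq K_1$. The element of
$P$ over a generator $k\in P_1$ is either $k$ itself or $k+h$ with $h\in L_k$.

At most one element of $P$ has the second form. Otherwise $\pi_2(P)$ would meet
two of the chosen levels, so it would not be a face. By lemma~\ref{proj} we
would get a contractible class of $\Sigma_2$ whose support meets a free level.
Two cases remain.

\smallskip

\noindent $\bullet$ $P=P_1$. Since $M_1$ is a face of $\Sigma_0$, we have
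$M=M_1$. Choose any $k\in P_1$ and $g\in L_k$, and put $x=k$.

\noindent $\bullet$ $P=(P_1\sm\{k\})\cup\{k+h\}$ with $h\in L_k$. As
$k\notin M_1$, the set $M_1\cup\{h\}$ is a face of $\Sigma_0$, and so
$M=M_1\cup\{h\}$. Choose an arrow $g\to h$ in $L_k$, and put $x=k+h$.

\smallskip

In both cases $x\in P$, and $\{g,x\}$ is not a face of $\Sigma_0$. By
theorem~\ref{crit}, $M_1\cup\{k\}$ is a face of $\Sigma_1$. So $M\cup\{k,g\}$
is a face of the product fan. It is subdivided only by the operation
$(k,L_k)$, and \eqref{seq} shows that $M\cup\{g,k+g\}$ is a face of $\Sigma_0$.
Let $\sigma$ be a maximal face containing it. Since $g\in\sigma$, we have
$x\notin\sigma$. By the remark after theorem~\ref{crit}, $\sigma$ contains
$P\sm\{x\}$. As it also contains $k+g$, the face $\pi_1(\sigma)$ contains the
primitive collection $P_1$. This is a contradiction.
\end{proof}

\section{Varieties without contractions}

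The variety $X_0$ has contractions of higher relative Picard number, such as
the one in theorem~\ref{noclass}. With one more dimension we can remove these
as well.

\begin{teo}\label{main}
For every $n\geq 11$ there is a smooth, complete toric variety
$X\not\simeq\pr{n}$ of dimension $n$ such that every non-constant morphism from
$X$ to a variety is finite. Moreover, $X$ can be chosen to contain any given
smooth, complete toric variety of dimension at most $n-12$ as an invariant
subvariety.
\end{teo}

We deduce the theorem from the following proposition, which is proved
afterwards.

\begin{prop}\label{shear}
Let $X_0$ be a smooth, complete toric variety of dimension $r$ with no
contractible class, given by a fan $\Sigma_0$ in $N_0$. Let $x_1,\dots,x_r$ be
a basis of $N_0$ such that all $\pm x_j$ are generators. Let $H_1,\dots,H_r$ be
vortices containing none of these generators, and assume:
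\begin{enumerate}[(i)]
\item no face meets two of the $H_j$, and some maximal face meets none;
\item every maximal face meeting $H_j$ contains $x_j$ or $-x_j$, and remains a
face when this generator is replaced by its opposite.
\end{enumerate}
Then $X_0$ is an invariant divisor in a smooth, complete toric variety $X$ on
which every non-constant morphism is finite.
\end{prop}

\begin{proof}[Proof of theorem \ref{main}]
Put $m=n-11$. If $m\leq 1$, let $Y=(\pr{1})^m$. If $m\geq 2$, let $Y$ be given
by lemma~\ref{implant}, with $V(w)$ the product of the prescribed variety and a
projective space. Let $X_0\to Y\times B_\ell\times B_\ell$ be as in section~3.
It has dimension $r=n-1$. If $o\in B_\ell$ is the fixed point of the negative
orthant, the morphism is an isomorphism near $Y\times\{o\}\times\{o\}$. So $Y$
is an invariant subvariety of $X_0$. Since $X_0$ is not a projective space, it
is enough to check the hypotheses of proposition~\ref{shear}.

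Let $x_1,\dots,x_r$ be the standard basis of $\Z^m\oplus\Z^5\oplus\Z^5$. For
each $j$, let $k_j$ be the opposite of the basis vector which follows $x_j$,
cyclically, in the same summand. If that summand has rank one, so that
$Y=\pr{1}$, let $k_j$ be instead the generator $w$ of the first copy of
$B_\ell$. The $k_j$ are distinct. Each $k_j$ differs from $\pm x_j$ and belongs
to the same set $K_i$ as $\pm x_j$. A maximal face of the product fan which
contains $k_j$ is an orthant in the summand of $x_j$. It contains $x_j$ or
$-x_j$, and remains a face when this generator is replaced by its opposite.

Put $H_j=k_j+L_{k_j}$, which is a vortex in $\Sigma_0$. A maximal cone of
$\Sigma_0$ meeting $H_j$ lies in a maximal cone
$\langle\sigma_1\rangle\times\langle\sigma_2\rangle$ of the product fan, where
$\sigma_1\cup\sigma_2$ contains $k_j$ and meets $L_{k_j}$. This face meets
neither $L_{x_j}$ nor $L_{-x_j}$. So $\pm x_j$ take no part in its subdivision,
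and (ii) follows.

The face $\sigma_1\cup\sigma_2$ cannot have this property for two indices
$j,j'$. If $k_j$ and $k_{j'}$ are in the same $K_i$, this is because no face
meets both $L_{k_j}$ and $L_{k_{j'}}$. If $k_j\in K_1$ and $k_{j'}\in K_2$,
then $\sigma_2$ contains $k_{j'}$, so it is an orthant and does not meet
$L_{k_j}$. Finally, the negative orthant of $\Z^r$ is a maximal cone of
$\Sigma_0$ meeting no $H_j$. This proves (i).
\end{proof}

\begin{proof}[Proof of proposition \ref{shear}]
Call a wall of $\Sigma_0$ \emph{special} if its relation is $x_j+(-x_j)=0$ for
some $j$. The generators occurring in a wall relation form a minimal dependent
set. So the relation of a non-special wall involves a generator different from
all the $\pm x_j$. We can therefore choose a divisor $D=\sum_v d_vV(v)$ on
$X_0$ such that $d_{x_j}=d_{-x_j}=0$ for all $j$, and
\begin{equation}\label{big}
|D\cdot V(\tau)|>e(\tau):=2\Bigl(2+\sum_{y\in\tau}|c_y|\Bigr)
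\end{equation}
for every non-special wall $\tau$, with relation \eqref{wall}.

\smallskip

\noindent\emph{The conic bundle.} Let $N=N_0\oplus\Z s$. Consider the
$\pr{1}$-bundle over $X_0$ with generators $\pm s$ and $v+d_vs$, for
$v\in G(\Sigma_0)$. Each $H_j$ lifts to a vortex attached to $s$. We apply the
operation of section~2 to each of them, with $\ell=2$; by (i), no cone is
subdivided twice. We get a variety $X'$ with a morphism $X'\to X_0$, whose
fibers are chains of rational curves. The generators over $h\in H_j$ are
$h^a=h+(d_h+a)s$, for $a=0,1,2$. The divisors $V(s)$ and $V(-s)$ are sections.
For a maximal face $\sigma$ of $\Sigma_0$, let $F_\sigma$ be the fiber over
$V(\sigma)$.

Let $\tau$ be a wall of $\Sigma_0$, contained in the maximal faces
$\sigma=\tau\cup\{p\}$ and $\sigma'=\tau\cup\{q\}$. The preimage of $V(\tau)$
is a chain of invariant surfaces $S_0,\dots,S_t$, ruled over $V(\tau)$. The
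surface $S_i$ has two invariant sections $C_i$ and $C_{i+1}$, with
$C_0\subset V(-s)$ and $C_{t+1}\subset V(s)$. The other invariant curves of
these surfaces make up $F_\sigma$ and $F_{\sigma'}$. Every invariant curve of
$X'$ lies in some $F_\sigma$, or is one of the curves $C_i$ over some wall.

The face of $S_i$ consists of one lift of each $y\in\tau$. Modulo this face,
the generators corresponding to $C_i$ and $C_{i+1}$ are $-s$ and $s$. In the
fan of $S_i$, each of them lies between a lift of $p$ and a lift of $q$. Every
lift of a generator $v$ has the form $v+(d_v+a)s$ with $0\leq a\leq 2$. So by
\eqref{wall}, the lifts of $p$ and $q$ have sum
$(D\cdot V(\tau)+\varepsilon)s$ in the quotient, with
$|\varepsilon|\leq e(\tau)$. For a non-special wall, \eqref{big} now gives
\begin{equation}\label{signs}
\begin{aligned}
(C_i^2)_{S_i}&>0\quad\text{for all }i,&&\text{if }D\cdot V(\tau)>0,\\
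(C_{i+1}^2)_{S_i}&>0\quad\text{for all }i,&&\text{if }D\cdot V(\tau)<0.
\end{aligned}
\end{equation}

\smallskip

\noindent\emph{The shear.} Choose an injective function $\lambda$ from
$H_1\cup\dots\cup H_r$ to $\Z$. For $h\in H_j$ we replace the generator $h^1$
by
\[ h^1+\lambda(h)\,x_j, \]
and we keep all the other generators and the list of faces.

Let us check that this defines a smooth, complete fan. Let $\psi_j$ be the
piecewise linear function on the fan of $X'$ with $\psi_j(h^1)=\lambda(h)$ for
$h\in H_j$, and with value $0$ on the other generators. By (ii), $\psi_j$ is
invariant under translation by $\R x_j$. Hence $u\mapsto u+\psi_j(u)x_j$ is a
homeomorphism of $N_\R$, which preserves the set $\{\psi_j\neq 0\}$ and is the
identity outside it. By (i) these sets are disjoint, and no cone meets two of
them. The composite of the $r$ homeomorphisms is therefore, on each maximal
cone, the identity or an integral transvection. It moves the generators as
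prescribed, so it takes the fan of $X'$ to a smooth, complete fan. Let $X$ be
the variety of this fan.

We use the same names for corresponding generators and invariant subvarieties
of $X'$ and $X$. No generator $h^1$ is a neighbor of $\pm s$, so
$V(s)\simeq V(-s)\simeq X_0$ in $X$ too. Call a wall of $\Sigma_0$
\emph{sheared} if it is $\sigma\sm\{\pm x_j\}$ for a maximal face $\sigma$
meeting $H_j$. By (ii), sheared walls are special. If $\tau$ is not sheared and
an adjacent maximal face meets $H_j$, then $\tau$ contains $x_j$ or $-x_j$, and
the shear disappears in the quotient by this generator. So the surfaces $S_i$
over such a wall are the same in $X$ and in $X'$. In particular \eqref{signs}
holds in $X$. Over a special wall, the curves $C_i$ of $X$ have relation
$x_j+(-x_j)=0$.

Now let $f$ be a morphism from $X$ to a variety, and suppose that $f$ is not
finite. We show that $f$ is constant.

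\smallskip

\noindent\emph{Step 1. If $\sigma$ meets $H_j$ and $f$ contracts a component of
$F_\sigma$, then $f$ is $x_j$-invariant.}

Let $y\in\sigma$ be $x_j$ or $-x_j$. By (ii), every face contained in $H_j$
remains a face when $y$ is added. So $H_j$ gives a vortex in the fan of the
divisor $V(y)\subset X_0$. Modulo $y$ the shear of $H_j^1$ disappears. By (i),
it follows that near the divisors $V(h^a)$, $h\in H_j$, the subvariety
$V(y)\subset X$ coincides with the result of the operation of section~2 on a
$\pr{1}$-bundle.

We apply lemma~\ref{cycle}, and the remark after it, to the restriction of $f$
to $V(y)$. We obtain $a\in\{1,2\}$ and a directed cycle in $H_j$ with the
following property. For each arrow $h\to h'$ of the cycle, $f$ contracts the
curve of a wall of $X$ which contains $y$ and has relation \eqref{exch} modulo
$y$. In $N$ this relation reads
\[ h^{a-1}+(h')^{a}-h^{a}-(h')^{a-1}
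+\eta\,\bigl(\lambda(h')-\lambda(h)\bigr)\,y=0, \]
where the sign $\eta=\pm1$ depends only on $a$ and $y$. The differences
$\lambda(h')-\lambda(h)$ are non-zero, and their sum along the cycle is zero.
So for one of these walls, say $\omega$, the coefficient of $y$ is positive. By
(B), $f$ contracts the surface $V(\omega\sm\{y\})$. This surface contains the
curve of the wall $(\omega\sm\{y\})\cup\{h^{a-1}\}$, whose relation is
$y+(-y)=0$ by (ii). Hence $f$ is $x_j$-invariant.

\smallskip

\noindent\emph{Step 2. The morphism $f$ contracts $F_\sigma$ for some
$\sigma$.}

By lemma~\ref{nonpos}, $f$ contracts an invariant curve $C$. If $C\subseteq
F_\sigma$ and $\sigma$ meets no $H_j$, then $C=F_\sigma$ and we are done. In
all other cases, $f$ contracts a curve in $V(s)$ or in $V(-s)$:

\noindent $\bullet$ Suppose that $C\subseteq F_\sigma$ with $\sigma$ meeting
$H_j$. Then $f$ is $x_j$-invariant by step~1, so it contracts the curve
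$C_{t+1}$ over the wall $\sigma\sm\{\pm x_j\}$.

\noindent $\bullet$ Suppose that $C=C_i$ lies over a special wall. Then $f$ is
$x_j$-invariant for the corresponding $j$, so it contracts $C_{t+1}$.

\noindent $\bullet$ Suppose that $C=C_i$ lies over a non-special wall $\tau$.
If $D\cdot V(\tau)>0$, then by \eqref{signs} and (B) the morphism $f$ contracts
successively $S_i,S_{i+1},\dots,S_t$, and hence $C_{t+1}$. If
$D\cdot V(\tau)<0$, it contracts $C_0$ in the same way.

\smallskip

Assume that $f$ is not finite on $V(s)\simeq X_0$. For $b$ large, the divisor
$bD+V(x_1)+\dots+V(x_r)$ is positive on the curves of the special walls, and on
all invariant curves on which $D$ is positive. Since $X_0$ has no contractible
class, lemma~\ref{nonpos} shows that $f$ contracts the curve $C_{t+1}$ over a
wall $\tau$ with $D\cdot V(\tau)<0$. By \eqref{signs} and (B), $f$ contracts
$S_t,S_{t-1},\dots,S_0$. So it contracts $F_\sigma$ for $\sigma\supset\tau$. If
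$f$ is not finite on $V(-s)$, we argue in the same way with $-D$ and $C_0$.

\smallskip

\noindent\emph{Step 3. The morphism $f$ contracts $F_\sigma$ for every
$\sigma$.}

Any two maximal faces of $\Sigma_0$ are joined by a sequence of walls. So let
$\sigma$ and $\sigma'$ share a wall $\tau$, with $F_\sigma$ contracted; we show
that $F_{\sigma'}$ is contracted. If $\tau$ is not sheared, this follows from
(A), applied to the rulings $S_i\to V(\tau)$. If $\tau=\sigma\sm\{\pm x_j\}$ is
sheared, each $S_i$ is a Hirzebruch surface with fibers $C_i$ and $C_{i+1}$,
and it meets $F_\sigma$ in a section. The fibers are contracted by step~1, and
the section is contracted by assumption. So all the $S_i$ are contracted, and
so is $F_{\sigma'}$.

\smallskip

By steps 3 and~1, $f$ is $x_j$-invariant for every $j$. By (i) some maximal
face $\sigma$ meets no $H_j$. For this face $F_\sigma$ is a curve with relation
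$s+(-s)=0$, so $f$ is also $s$-invariant. Since $x_1,\dots,x_r,s$ is a basis of
$N$, the morphism $f$ is constant on the torus, hence on $X$.
\end{proof}

\noindent\emph{Remarks:}

\noindent $\bullet$ The variety $X$ of theorem~\ref{main} has no non-trivial
contraction and has Picard number greater than one, so it is not projective. A
nef line bundle on a complete toric variety is globally generated. Hence $X$
has no non-trivial nef line bundle, and $\NE(X)$ is the whole space of
numerical classes.

\noindent $\bullet$ Every contraction of a complete toric variety onto a normal
complex analytic space is algebraic (\cite{fs7}, theorem~A.2). So $X$ has no
non-trivial contraction as a complex manifold either.

\medskip

\emph{Question:} what is the least dimension of a smooth, complete toric
variety of positive dimension with no contractible class? By~\cite{fs3} and
theorem~\ref{noclass}, it is between $4$ and $10$. We have no reason to think
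that the bounds $10$ and $11$ are sharp.

\begin{thebibliography}{99}
\small

\bibitem{bat} V.~V.~Batyrev, \emph{On the classification of smooth projective
toric varieties}, T\^ohoku Math.\ J.\ 43 (1991), 569--585.

\bibitem{cas} C.~Casagrande, \emph{Contractible classes in toric varieties},
Math.\ Z.\ 243 (2003), 99--126.

\bibitem{cls} D.~A.~Cox, J.~B.~Little, H.~K.~Schenck, \emph{Toric Varieties},
Graduate Studies in Mathematics 124, Amer.\ Math.\ Soc., 2011.

\bibitem{fp} O.~Fujino, S.~Payne, \emph{Smooth complete toric threefolds with
no nontrivial nef line bundles}, Proc.\ Japan Acad.\ Ser.\ A 81 (2005),
174--179.

\bibitem{fs04} O.~Fujino, H.~Sato, \emph{Introduction to the toric Mori
theory}, Michigan Math.\ J.\ 52 (2004), 649--665.

\bibitem{fs3} O.~Fujino, H.~Sato, \emph{Projectivization of complete toric
threefolds and flip graphs of tetrahedralizations}, arXiv:2612.36123.

\bibitem{fs7} O.~Fujino, H.~Sato, \emph{A complete sevenfold without elementary
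contractions}, arXiv:2612.36736.

\bibitem{fs5} O.~Fujino, H.~Sato, \emph{A disconnected flip graph for $31$
points in $\R^4$ via toric fivefolds}, arXiv:2612.36749.

\bibitem{hartshorne} R.~Hartshorne, \emph{Algebraic Geometry}, Graduate Texts
in Mathematics 52, Springer, 1977.

\bibitem{km} J.~Koll\'ar, S.~Mori, \emph{Birational Geometry of Algebraic
Varieties}, Cambridge Tracts in Mathematics 134, Cambridge Univ.\ Press, 1998.

\bibitem{reid} M.~Reid, \emph{Decomposition of toric morphisms}, in: Arithmetic
and Geometry II, Progr.\ Math.\ 36, Birkh\"auser, 1983, 395--418.

\bibitem{santos1} F.~Santos, \emph{A point set whose space of triangulations is
disconnected}, J.\ Amer.\ Math.\ Soc.\ 13 (2000), 611--637.

\bibitem{santos2} F.~Santos, \emph{Non-connected toric Hilbert schemes}, Math.\
Ann.\ 332 (2005), 645--665.

\bibitem{sumihiro} H.~Sumihiro, \emph{Equivariant completion}, J.\ Math.\ Kyoto
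Univ.\ 14 (1974), 1--28.

\bibitem{tanaka} H.~Tanaka, \emph{Kawamata--Viehweg vanishing for toric
varieties}, Pure Appl.\ Math.\ Q.\ (2026).

\end{thebibliography}

\end{document}
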